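\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Subadditivity of Kodaira dimensions]{A short proof of Zhang's subadditivity theorem in positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L. Zhang's subadditivity theorem for separable fibrations in characteristic $p$, which allows arbitrary singularities on the geometric generic fiber. The required section is written down directly on the total space, as the $p^e$-th power of a Frobenius trace taken on the geometric generic fiber. The proof rests on the formula for the Cartier operator and on Serre's finiteness theorem. It needs no alteration, normalized base change, weak positivity or Fujita vanishing.

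\emph{Keywords}: Kodaira dimension; positive characteristic; Cartier operator.\\
\emph{MSC}: 14E05; 14G17.
\end{abstract}

\maketitle

\section{Introduction}
For a Cartier divisor $D$ on a projective variety $X$ over a field $k$, the \emph{$D$-dimension} $\kappa(X,D)$ is $-\infty$ if no positive multiple of $D$ has a nonzero section. Otherwise it is the largest dimension of an image $\Phi_{|nD|}(X)$, or equivalently
\begin{equation}\label{kappa}
\kappa(X,D)=\trdeg_k k\big(u/v \ :\ u,v\in H^0(X,nD),\ v\neq 0,\ n>0\big).
\end{equation}
For smooth $X$, the choice $D=K_X$ gives the \emph{Kodaira dimension} $\kappa(X)$.

By a \emph{fibration} we mean a projective morphism $f:X\to Y$ of varieties with $f_*\OO_X=\OO_Y$. Its generic and geometric generic fibers are written $X_\eta$ and $X_{\bar\eta}$, and the same subscripts mark restrictions of divisors. The basic question on Kodaira dimensions of fibrations goes back to Iitaka.

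\begin{Problem}
Given a fibration $f:X\to Y$ of smooth projective varieties of dimensions $n$ and $m$, decide whether
$$C_{n,m}:\quad \kappa(X)\geq \kappa(Y)+\kappa(X_{\bar\eta},K_{X_{\bar\eta}}).$$
\end{Problem}

Over $\mathbb{C}$, the case of a base of general type follows from Viehweg's weak positivity theorem (\cite{Vie}). In characteristic $p$ the inequality can fail (\cite{CEKZ}). For separable $f$ it has been established, among other cases,
\begin{itemize}
\item[(i)] by Chen and Zhang when $X_{\bar\eta}$ is a smooth curve (\cite{CZ});
\item[(ii)] by Ejiri and Zhang when $n=3$, $p>5$ and $X_{\bar\eta}$ is smooth (\cite{EZ});
\item[(iii)] by Patakfalvi when $K_Y$ is big and $S^0(X_{\bar\eta},K_{X_{\bar\eta}})\neq0$ (\cite{Pa});
\item[(iv)] by Ejiri when $K_Y$ is big, $X_{\bar\eta}$ is smooth and $K_X$ is $f$-semi-ample (\cite{Ej3}).
\end{itemize}
Here $S^0$ is Schwede's space of Frobenius stable sections, recalled in Sec.~\ref{trace}.

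The purpose of this paper is to give a simpler proof of the following theorem of Zhang, in its full generality. Nef divisors are always understood to be $\Q$-Cartier.

\begin{Theorem}[{\cite[Theorem 1.5]{Zh}}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $f:X\to Y$ be a separable fibration of normal projective varieties over $k$, with $Y$ smooth or $f$ flat. Consider a Cartier divisor $D$ and an effective $\Q$-Weil divisor $\Delta$ on $X$, and a big $\Q$-Cartier divisor $A$ on $Y$. Put
$$L=D-K_{X/Y}-\Delta-f^*A.$$
Suppose that

(1) $K_X+\Delta$ is $\Q$-Cartier, and its Cartier index on $X_\eta$ is prime to $p$;

(2) $L$ is nef and $f$-semi-ample;

(3) $S^0_{\Delta_{\bar\eta}}(X_{\bar\eta},D_{\bar\eta})\neq 0$.\\
Then
\begin{equation}\label{ineq}
\kappa(X,D)\geq \dim Y+\kappa(X_{\bar\eta},D_{\bar\eta}).
\end{equation}

Moreover, if (1) holds, $L$ is nef, and $D$ is nef and $f$-big, then $D$ is big.
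\end{Theorem}

\begin{Remark}
Our proof of the last assertion does not use (1). The assumption that $Y$ is smooth or $f$ is flat serves only to ensure that no prime divisor of $X$ is mapped into the singular locus of $Y$, so the two cases are treated together.
\end{Remark}

\textbf{Strategy of the proof:} It suffices to find a single nonzero section of $qD-f^*M$, with $q>0$ and $M$ very ample on $Y$. In \cite{Zh} a section of this kind is obtained on a normalized base change of $X$, from a weak positivity theorem. We construct it on $X$ itself.

Fix a separating transcendence basis $x=(x_1,\dots,x_r)$ of $k(X)$ over $k(Y)$, and take for $K_{X/Y}$ the divisor of the relative form $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_r}{x_r}$ (Sec.~\ref{relcan}). For $q=p^e$, a rational function $s$ on $X_{\bar\eta}$ has a unique expansion
$$s=\sum_{I\in\{0,\dots,q-1\}^r}c_I^q\,x^I$$
with rational functions $c_I$ on $X_{\bar\eta}$. We call $P_q(s)=c_0^q$ its \emph{constant term}. The function $c_0$ is the Frobenius trace of $s$, so condition (3) provides sections with nonzero constant term. Although $P_q$ is defined on $X_{\bar\eta}$, it controls poles along all prime divisors of $X$, including the vertical ones.

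\begin{Theorem}\label{poles}
Let $f$ and $D$ be as in Theorem \ref{main}, and let $M$ be any Cartier divisor on $Y$. For every $q=p^e$, the map $P_q$ sends $k(X)$ into $k(X)$, and
$$P_q\Big(H^0\big(X,\,qD-(q-1)K_{X/Y}-f^*M\big)\Big)\subseteq H^0(X,\,qD-f^*M).$$
\end{Theorem}

It remains to supply a section on the left with nonzero constant term. By (2) and finite generation, sections on $X_\eta$ are spanned by sections on $X$, at the cost of a fraction of $(q-1)A$ and one fixed divisor on $Y$. For large $q$, what is left of $(q-1)A$ contains a very ample divisor $M$. For the last assertion of Theorem \ref{main}, the only non-vanishing we need is $P_q(1)=1$.

\begin{Remark}
Several ideas used here come from earlier work.

(1) Playing the growth of $p^eA$ against a smaller loss, through Frobenius traces, is the principle behind \cite[Sec.~6]{Pa}, \cite{PSZ}, \cite{Ej1} and \cite{Zh}. In intrinsic terms, $P_q$ is the relative trace map of \cite{PSZ} followed by pullback under the relative Frobenius. Formula \eqref{key} below is a coordinate version of the known relation between absolute and relative traces (see for instance \cite[Sec.~3]{Ej3}).

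(2) Finite generation is used to control traces by Ejiri in \cite[Theorem 5.1]{Ej1} and \cite[Theorem 1.1]{Ej2}, and Lemma \ref{bounded} is a form of his argument. The paper \cite{Ej2} also has a short proof of a related generation theorem. That theorem concerns $K_X$ rather than $K_{X/Y}$ and requires a twist by $\dim Y+1$ ample divisors, so it does not directly cover an arbitrary big $A$.

(3) The perturbation of $\Delta$ and $A$ in the proof of the last assertion follows \cite[Sec.~4, Step 3]{Zh}. Lemmas \ref{semiample} and \ref{easy} are standard; we include their proofs.

What we add is the observation that the $q$-th power of the trace can be estimated directly on $X$, and that with a logarithmic form as canonical divisor the function $1$ gives the needed non-vanishing. Sec.~\ref{remarks} lists what this removes from the proof in \cite{Zh}, which is the only earlier proof of the full statement that we know.
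\end{Remark}

\section{Preliminaries}

\subsection{Divisors and sections}
\begin{Notation}
From now on $f:X\to Y$ is as in Theorem \ref{main}, $D$ is a Cartier divisor on $X$, and $q$ stands for $p^e$ with $e>0$. We put $K=k(Y)$, $\bar K=k(\bar\eta)$ and $E=k(X)$. As $f$ is a separable fibration, $X_{\bar\eta}$ is integral with function field $\bar E=E\otimes_K\bar K$. As $X_\eta$ is normal, $X_{\bar\eta}$ is $S_2$ and Gorenstein in codimension one ($G_1$).
\end{Notation}

We work with actual divisors rather than classes, and view sections as rational functions. Thus for a $\Q$-Weil divisor $G$ on $X$, and for $U$ an open subset of $X$ or $U=X_\eta$,
$$H^0(U,G)=\{s\in E^\times : (\dv s+G)|_U\geq0\}\cup\{0\}.$$
If $G_\eta$ is Cartier, flat base change gives $H^0(X_{\bar\eta},G_{\bar\eta})=H^0(X_\eta,G)\otimes_K\bar K$ inside $\bar E$. In particular $\kappa(X_{\bar\eta},D_{\bar\eta})=\kappa(X_\eta,D_\eta)$.

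For nonzero $s\in H^0(X_\eta,G)$, the negative part of $\dv s+G$ does not dominate $Y$. Taking a large multiple of a hypersurface section through its image, we get
\begin{equation}\label{clear}
s\in H^0(X,G+f^*C)\quad\text{for some effective Cartier divisor $C$ on $Y$.}
\end{equation}
One $C$ works for finitely many pairs $(s,G)$, and it can be chosen linearly equivalent to a positive multiple of any given ample divisor.

\subsection{Trace maps of Frobenius iterations}\label{trace}
Let $Z$ be a $G_1$ and $S_2$ projective variety over an algebraically closed field of characteristic $p$. Let $R$ be its function field and $z=(z_1,\dots,z_n)$ a separating transcendence basis of $R$. The monomials $z^I$ with $I\in\{0,\dots,q-1\}^n$ form a basis of $R$ over $R^q$. Define
$$\Tr^e_z:R\to R,\qquad \Tr^e_z\Big(\sum_I c_I^q z^I\Big)=c_0 .$$
This map is additive, satisfies $\Tr^e_z(c^qs)=c\Tr^e_z(s)$, and kills $z^I$ for all $I\in\mathbb{Z}^n\setminus q\mathbb{Z}^n$.

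Write $\dlog z=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$. We use the following classical fact (\cite{Ca}, \cite[Sec.~1.3]{BK}, \cite[Sec.~3]{BS}): on rational top forms, the trace map $F^e_*\omega_Z\to\omega_Z$ is the iterated Cartier operator
$$s\dlog z\longmapsto \Tr^e_z(s)\dlog z .$$
Let $K_Z$ be the divisor of $\dlog z$, so that $\OO_Z(K_Z)\cdot\dlog z=\omega_Z$, and let $G$ be a Cartier divisor on $Z$. Twist the trace map by $G-K_Z$ on the Gorenstein locus, and extend by the $S_2$ property. This shows that for every open set $U\subseteq Z$,
\begin{equation}\label{cartier}
\Tr^e_z\big(H^0(U,\,qG-(q-1)K_Z)\big)\subseteq H^0(U,G).
\end{equation}
If $\Theta$ is an effective $\Q$-divisor and $(p^g-1)(K_Z+\Theta)$ is Cartier, the space of Frobenius stable sections (\cite{Sch}) is by definition
\begin{equation}\label{S0}
S^0_\Theta(Z,G)=\bigcap_{e>0,\ g\mid e}\Tr^e_z\big(H^0(Z,\,p^eG-(p^e-1)(K_Z+\Theta))\big).
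\end{equation}

\subsection{The relative canonical divisor and constant terms}\label{relcan}
Let $Y_0$ be the smooth locus of $Y$. \emph{Every prime divisor of $X$ meets $f^{-1}(Y_0)$.} This is clear if $Y$ is smooth. If $f$ is flat, it holds because $Y\setminus Y_0$ has codimension at least two and flat pullback preserves codimension.

Since $f$ is separable, we can fix a separating transcendence basis $x=(x_1,\dots,x_r)$ of $E/K$. It is also one of $\bar E/\bar K$. Choose a nonzero rational top form $\tau$ on $Y$, and represent the relative canonical class by the Weil divisor on $X$ with
\begin{equation}\label{KXY}
K_{X/Y}=\dv(\dlog x\wedge f^*\tau)-f^*\dv\tau\qquad\text{on } f^{-1}(Y_0).
\end{equation}
This divisor does not depend on $\tau$. The hypotheses of Theorem \ref{main} are not affected by the choice of representative.

The dualizing sheaf of $X_{\bar\eta}$ is the pullback of $\omega_X\otimes f^*\omega_{Y_0}^{-1}$. Where $f$ is smooth, this identification is the usual one, which matches $\dlog x$ with $(\dlog x\wedge f^*\tau)\otimes f^*\tau^{-1}$ (cf.\ \cite[Chap.~III]{Ha}). Hence $K_{X/Y}$ pulls back to the divisor of $\dlog x$ on $X_{\bar\eta}$, and the trace map of $X_{\bar\eta}$ is $\Tr^e_x:\bar E\to\bar E$. The constant term is
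$$P_q:\bar E\to\bar E,\qquad P_q(s)=\big(\Tr^e_x(s)\big)^q .$$
It is \emph{$\bar K$-linear}, because every element of $\bar K$ is a $q$-th power, and $P_q(1)=1$.

\subsection{Extending sections from the generic fiber}

\begin{Lemma}\label{semiample}
If $L$ is a nef and $f$-semi-ample $\Q$-divisor on $X$ and $H$ is an ample $\Q$-divisor on $Y$, then $L+f^*H$ is semi-ample.
\end{Lemma}
\begin{proof}
By relative semi-ampleness, $f$ factors as $X\xrightarrow{h}W\xrightarrow{\pi}Y$ with $W$ projective and $h$ surjective, and $L\sim_\Q h^*L'$ with $L'$ ample over $Y$. The divisor $L'$ is nef because $L$ is. Choose $c\geq1$ with $L'+c\pi^*H$ ample. Adding the nef divisor $(c-1)L'$ shows that $L'+\pi^*H$ is ample, so its pullback is semi-ample.
\end{proof}

\begin{Lemma}\label{bounded}
Let $N$ be a semi-ample $\Q$-Cartier divisor on $X$. There is a Cartier divisor $C$ on $Y$ such that, for all integers $n\geq0$, the $K$-vector space $H^0(X_\eta,D+nN)$ is spanned by $H^0(X,D+nN+f^*C)$.
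\end{Lemma}
\begin{proof}
We use Serre's finiteness theorem (\cite[Sec.~2.2, 2.3]{EGA}): for a coherent sheaf $\mathcal{F}$ on $\mathbb{P}^l_K$, the module $\bigoplus_{j\geq0}H^0(\mathbb{P}^l_K,\mathcal{F}(j))$ is finitely generated over the homogeneous coordinate ring.

Take $d>0$ such that $dN$ is Cartier and generated by $t_0,\dots,t_l\in H^0(X,dN)$. These sections define a morphism $\varphi:X_\eta\to\mathbb{P}^l_K$. For $0\leq i<d$, the sheaf $\mathcal{F}_i=\varphi_*\OO_{X_\eta}(\lfloor D+iN\rfloor)$ is coherent, and
$$H^0(\mathbb{P}^l_K,\mathcal{F}_i(j))=H^0(X_\eta,D+(i+dj)N).$$
So there are finitely many $u_\nu\in H^0(X_\eta,D+n_\nu N)$ such that each $H^0(X_\eta,D+nN)$ is spanned over $K$ by the products $u_\nu t^\alpha$ with $n_\nu+d|\alpha|=n$. By \eqref{clear}, choose $C$ with $u_\nu\in H^0(X,D+n_\nu N+f^*C)$ for all $\nu$. Since the $t_i$ are sections on all of $X$, these products lie in $H^0(X,D+nN+f^*C)$.
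\end{proof}

\subsection{Easy subadditivity}
The next lemma goes back to Fujita \cite{Fu}.

\begin{Lemma}\label{easy}
If $H^0(X,qD-f^*M)\neq0$ for some $q$ and some very ample Cartier divisor $M$ on $Y$, then \eqref{ineq} holds.
\end{Lemma}
\begin{proof}
Let $t$ be a nonzero section, and let $Q\subseteq E$ be the field of ratios in \eqref{kappa}. Since $t\cdot H^0(Y,M)\subseteq H^0(X,qD)$ and $M$ is very ample, $Q$ contains $K$.

Let $u,v\in H^0(X_\eta,nD)$ be nonzero. By \eqref{clear}, both lie in $H^0(X,nD+f^*C)$ for some $C=bM+\dv c$ with $b>0$ and $c\in K^\times$. Then $t^bcu$ and $t^bcv$ lie in $H^0(X,(n+bq)D)$, so $u/v\in Q$. Therefore
\[\kappa(X,D)=\dim Y+\trdeg_KQ\geq\dim Y+\kappa(X_\eta,D_\eta).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{poles}}

We first express the trace of $X_{\bar\eta}$ through the trace of $X$. Let $y=(y_1,\dots,y_m)$ be any separating transcendence basis of $K/k$. Then $(x,y)$ is one of $E/k$, so every $s\in E$ can be written as
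$$s=\sum_{I,J}c_{IJ}^q\,x^Iy^J=\sum_I\Big(\sum_Jc_{IJ}\,y^{J/q}\Big)^q x^I .$$
Here $c_{IJ}\in E$, the entries of $I$ and $J$ run from $0$ to $q-1$, and $y^{J/q}\in\bar K$. The second expression gives $P_q(s)=\sum_Jc_{0J}^q\,y^J$, and the first gives $c_{0J}=\Tr^e_{(x,y)}(sy^{-J})$. Hence
\begin{equation}\label{key}
P_q(s)=\sum_J\big(\Tr^e_{(x,y)}(sy^{-J})\big)^q\,y^J .
\end{equation}
In particular $P_q(s)\in E$. The left side does not depend on $y$, so we may choose $y$ separately for each prime divisor of $X$.

Now let $s\in H^0(X,qD-(q-1)K_{X/Y}-f^*M)$, and let $\Gamma$ be a prime divisor of $X$. We must show that $P_q(s)$ is a section of $qD-f^*M$ at the generic point of $\Gamma$.

Pick a closed point $b\in f(\Gamma)\cap Y_0$, and choose $y$ so that $y_1-1,\dots,y_m-1$ are local parameters at $b$. On a small neighborhood $V\subseteq Y_0$ of $b$, the $y_j$ are units, $\dlog y$ generates $\omega_V$, and $M$ is principal. The open set $U=f^{-1}(V)$ meets $\Gamma$, and from here on we work on $U$. As $P_q$ is $K$-linear, we may divide $s$ by an equation of $M|_V$ and assume $M|_V=0$.

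Taking $\tau=\dlog y$ in \eqref{KXY} shows that $K_{X/Y}$ agrees on $U$ with the canonical divisor $K_X=\dv(\dlog x\wedge\dlog y)$. Since the $y^J$ are units on $U$, we have
$$sy^{-J}\in H^0(U,\,qD-(q-1)K_X).$$
By \eqref{cartier} for $Z=X$, it follows that $\Tr^e_{(x,y)}(sy^{-J})\in H^0(U,D)$. So every term on the right side of \eqref{key} lies in $H^0(U,qD)$, and hence so does $P_q(s)$. \qed

\section{Subadditivity of Kodaira dimensions}

Both assertions of Theorem \ref{main} follow from one criterion. For an effective $\Q$-Weil divisor $\Delta$ on $X$, put
$$V_q(D,\Delta)=H^0\big(X_\eta,\,D+(q-1)(D-K_{X/Y}-\Delta)\big).$$

\begin{Theorem}\label{criterion}
Let $\Delta$ be an effective $\Q$-Weil divisor on $X$ and $A$ a big $\Q$-Cartier divisor on $Y$ such that $L=D-K_{X/Y}-\Delta-f^*A$ is nef and $f$-semi-ample. If $P_q(V_q(D,\Delta))\neq0$ for infinitely many $q$, then \eqref{ineq} holds.
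\end{Theorem}
\begin{proof}
We are free to change $A$ within its $\Q$-linear equivalence class. By Kodaira's lemma we may therefore assume $A\geq2H$, where $H$ is an effective ample $\Q$-Cartier divisor. By Lemma \ref{semiample}, $N=L+f^*H$ is semi-ample. Let $C$ be the divisor given by Lemma \ref{bounded}, and fix an integer $a>0$ such that $M=aH-C$ is Cartier and very ample.

Choose $q>a$ such that $P_q$ is nonzero on $V_q(D,\Delta)=H^0(X_\eta,D+(q-1)N)$. Since $P_q$ is $K$-linear, Lemma \ref{bounded} gives
$$s\in H^0(X,D+(q-1)N+f^*C)\quad\text{with}\quad P_q(s)\neq0 .$$
From $\Delta\geq0$ and $(q-1)(A-H)\geq aH$ we get
\begin{align*}
D+(q-1)N+f^*C&=qD-(q-1)(K_{X/Y}+\Delta)-f^*\big((q-1)(A-H)-C\big)\\
&\leq qD-(q-1)K_{X/Y}-f^*M .
\end{align*}
By Theorem \ref{poles}, $P_q(s)$ is a nonzero element of $H^0(X,qD-f^*M)$. Now apply Lemma \ref{easy}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\mbox{}

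\textbf{Step 1:} We prove \eqref{ineq} under conditions (1), (2) and (3).

By (1), there is $g>0$ such that $(p^g-1)(K_{X/Y}+\Delta)_\eta$ is Cartier. Let $q=p^e$ with $g\mid e$. By Sec.~\ref{relcan} and flat base change,
$$H^0\big(X_{\bar\eta},\,qD_{\bar\eta}-(q-1)(K_{X_{\bar\eta}}+\Delta_{\bar\eta})\big)=V_q(D,\Delta)\otimes_K\bar K .$$
By (3) and \eqref{S0}, $\Tr^e_x$ is nonzero on this space, and hence so is $P_q$. Being $\bar K$-linear, $P_q$ is then nonzero on $V_q(D,\Delta)$. So Theorem \ref{criterion} applies.

\medskip

\textbf{Step 2:} We prove that $D$ is big, assuming that $L$ is nef and $D$ is nef and $f$-big.

Choose an ample Cartier divisor $G$ on $X$ with
\begin{equation}\label{G}
D+G\geq0\quad\text{and}\quad D+G\geq K_{X/Y}+\Delta .
\end{equation}
A large multiple of a hypersurface section containing the supports of $D$, $K_{X/Y}$ and $\Delta$ will do. As $D_\eta$ is big, there are $n>0$ and a nonzero $u\in H^0(X_\eta,nD-G)$. By \eqref{clear}, there is a Cartier divisor $C$ on $Y$ with
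$$B=\dv u+nD-G+f^*C\geq0 .$$
Take a rational number $0<\delta<1$ such that $A-\delta C$ is big, and set
$$D'=D+G+B-f^*C,\qquad \Delta'=\Delta+\delta B,\qquad A'=A-\delta C .$$
Then $D'\sim(n+1)D$, and
\begin{align*}
D'-K_{X/Y}-\Delta'-f^*A'&=L+G+(1-\delta)(B-f^*C)\\
&\sim_\Q L+(1-\delta)nD+\delta G .
\end{align*}
This divisor is ample, since $L$ and $D$ are nef. In particular it is nef and $f$-semi-ample.

By \eqref{G} and $\delta<1$, both $D'$ and $D'-K_{X/Y}-\Delta'$ are effective on $X_\eta$. So $1\in V_q(D',\Delta')$ for every $q$. Since $P_q(1)=1$, Theorem \ref{criterion} applies to $D'$, $\Delta'$ and $A'$, and gives
$$\kappa(X,D)=\kappa(X,D')\geq\dim Y+\kappa(X_{\bar\eta},D'_{\bar\eta})=\dim X .$$
Thus $D$ is big. \qed

\subsection{Remarks on the proof}\label{remarks}
We have used no result of \cite{Zh}. The two arguments compare as follows.

(1) The proof in \cite{Zh} changes the base by an alteration and by Frobenius, and then normalizes. It must follow the relative canonical divisor and the space $S^0$ through these operations (\cite[Propositions 2.2 and 2.5 (4)]{Zh}). It also compares the images of the relative trace maps with $S^0$ (\cite[Propositions 2.7 and 2.9]{Zh}). Here $X$ and $Y$ never change, and formula \eqref{key} is the only comparison of traces.

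(2) Sections are produced in \cite{Zh} by a weak positivity theorem (\cite[Theorem 1.11]{Zh}), which relies on Keeler's relative Fujita vanishing and a uniform restriction lemma (\cite[Lemmas 2.14 and 2.15]{Zh}). We need one section for one value of $q$, and for this Serre's theorem on $X_\eta$ is enough. The weak positivity theorem is of independent interest and is not reproved here.

(3) For the bigness assertion, \cite[Proposition 2.5 (1)--(3)]{Zh} obtains $S^0\neq0$ from the stabilization of the non-$F$-pure ideal and Fujita vanishing. Here that step is the identity $P_q(1)=1$, which says that the Cartier operator fixes logarithmic forms.

\begin{thebibliography}{CEKZ}

\bibitem[BS]{BS} M. Blickle and K. Schwede, \emph{$p^{-1}$-linear maps in algebra and geometry}, in: Commutative Algebra, Springer, 2013; arXiv:1205.4577.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

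\bibitem[Ca]{Ca} P. Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris 244 (1957), 426--428.

\bibitem[CEKZ]{CEKZ} P. Cascini, S. Ejiri, J. Koll\'ar and L. Zhang, \emph{Subadditivity of Kodaira dimension does not hold in positive characteristic}, Comment. Math. Helv. 96 (2021).

\bibitem[CZ]{CZ} Y. Chen and L. Zhang, \emph{The subadditivity of the Kodaira dimension for fibrations of relative dimension one in positive characteristics}, Math. Res. Lett. 22 (2015); arXiv:1305.6024.

\bibitem[Ej1]{Ej1} S. Ejiri, \emph{Weak positivity theorem and Frobenius stable canonical rings of geometric generic fibers}, J. Algebraic Geom. 26 (2017); arXiv:1508.00484.

\bibitem[Ej2]{Ej2} S. Ejiri, \emph{Notes on Frobenius stable direct images}, arXiv:2210.12923.

\bibitem[Ej3]{Ej3} S. Ejiri, \emph{Numerical Kodaira dimension of algebraic fiber spaces in positive characteristic}, arXiv:2212.09245.

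\bibitem[EZ]{EZ} S. Ejiri and L. Zhang, \emph{Iitaka's $C_{n,m}$ conjecture for 3-folds in positive characteristic}, Math. Res. Lett. 25 (2018); arXiv:1604.01856.

\bibitem[Fu]{Fu} T. Fujita, \emph{Some remarks on Kodaira dimensions of fiber spaces}, Proc. Japan Acad. Ser. A 53 (1977), 28--30.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Pa]{Pa} Z. Patakfalvi, \emph{On subadditivity of Kodaira dimension in positive characteristic over a general type base}, J. Algebraic Geom. 27 (2018); arXiv:1308.5371.

\bibitem[PSZ]{PSZ} Z. Patakfalvi, K. Schwede and W. Zhang, \emph{$F$-singularities in families}, Algebr. Geom. 5 (2018), 264--327.

\bibitem[Sch]{Sch} K. Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. 696 (2014), 69--87.

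\bibitem[Vie]{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\bibitem[Zh]{Zh} L. Zhang, \emph{Subadditivity of Kodaira dimensions for fibrations of three-folds in positive characteristics}, Adv. Math. 354 (2019), 106741; arXiv:1601.06907. Numbering follows the arXiv version.

\end{thebibliography}

\end{document}
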